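\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kos}{Kos}

\begin{document}

\title{The derived direct summand theorem for formal schemes and rigid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Bhatt's derived direct summand theorem, a regular noetherian ring splits off the coherent cohomology of any proper surjective scheme over it. We show that the cover need not be algebraic: the theorem holds, in all characteristics, for proper formal schemes. It also holds for proper rigid spaces over regular affinoids, if the ground field is discretely valued or has positive residue characteristic.

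We also show that the analogous statement is false for complex manifolds, and false for affinoids with rational singularities.
\end{abstract}
\maketitle

\section{Introduction}

Our main result removes the algebraicity hypothesis from the derived direct summand theorem:

\begin{theorem}
\label{thm:Formal}
Let $A$ be a regular noetherian ring which is complete with respect to an ideal $I$. Let $\fX \to \Spf(A)$ be a proper morphism of formal schemes such that $A \to \Gamma(\fX,\cO_\fX)$ is injective. Then $A \to R\Gamma(\fX,\cO_\fX)$ splits in $D(A)$.
\end{theorem}

The injectivity hypothesis is clearly necessary. For $I=0$ it says that the scheme $\fX$ surjects onto $\Spec(A)$, and Theorem~\ref{thm:Formal} becomes \cite[Theorem 1.2]{Bha18}, whose equal characteristic cases go back to \cite{Kov00,Bha12}. For finite $\fX$ it is the direct summand theorem of Hochster \cite{Hoc73} and Andr\'e \cite{And18}.

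Later work has enlarged the class of base rings. The derived statement holds for splinters in mixed characteristic \cite{Bha20} and for valuation rings \cite{AD21}, and the underived one holds for regular algebras essentially of finite presentation over valuation rings \cite{Lyu26}. In all of these results the cover is a scheme. Likewise, the relative vanishing theorems for formal and rigid spaces in \cite{Mur21} concern projective morphisms, which are algebraic by GAGA. Theorem~\ref{thm:Formal} also applies to non-algebraic families, such as arbitrary formal deformations and degenerations of K3 surfaces or tori. It has the following analytic counterpart:

\begin{theorem}
\label{thm:Rigid}
Let $K$ be a complete nonarchimedean field which is discretely valued or has positive residue characteristic. Let $A$ be a regular $K$-affinoid algebra, and let $X \to \Sp(A)$ be a proper surjective map of rigid spaces. Then $A \to R\Gamma(X,\cO_X)$ splits in $D(A)$.
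\end{theorem}

In positive residue characteristic, Theorem~\ref{thm:Formal} follows from a statement that allows arbitrary singularities:

\begin{theorem}
\label{thm:Closure}
Let $(A,\fm)$ be a complete noetherian local domain of residue characteristic $p>0$, with the $\fm$-adic topology. Let $\fX \to \Spf(A)$ be proper with $A \to \Gamma(\fX,\cO_\fX)$ injective. Then there is a nonzero $c \in A$ with the following property. If $J \subset A$ is an open ideal and $\mu \in A$ maps to zero in $H^0(R\Gamma(\fX,\cO_\fX) \otimes^L_A A/J)$, then $c^{1/p^k}\mu \in JA^+$ for all $k \geq 0$.
\end{theorem}

Thus $\mu$ lies in the tight closure of $J$ in characteristic $p$, and in its full extended plus closure \cite{HM21} in mixed characteristic. By Lemma~\ref{lem:Criterion}, the splitting therefore holds for every such $A$ whose ideals are closed for these operations.

Two other natural extensions of the algebraic theorem are false:

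\begin{theorem}
\label{thm:Examples}
\leavevmode
\begin{enumerate}
\item There is a proper surjective holomorphic map $f:X \to \mathbf{C}^3$ from a complex manifold such that the stalk of $\cO_{\mathbf{C}^3} \to Rf_*\cO_X$ at the origin does not split.
\item Over any complete discretely valued field of characteristic $0$, there are an affinoid algebra $A$ with rational singularities and a proper surjective map $X \to \Sp(A)$ such that $A \to R\Gamma(X,\cO_X)$ does not split.
\end{enumerate}
\end{theorem}

The ring in (2) does split off every algebraic proper cover \cite{Kov00,Mur21}. So splitting off analytic covers is a strictly stronger property of a ring.

\begin{remark}
Two cases remain open. We do not know Theorem~\ref{thm:Formal} for all complete local splinters of mixed characteristic; see Remark~\ref{rmk:Splinter} for characteristic $p$. Nor do we know Theorem~\ref{thm:Rigid} for densely valued fields of residue characteristic $0$.
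\end{remark}

\subsection{The strategy of the proof}

The proof in \cite{Bha18} begins by replacing the cover with a generically finite one. This step is unavailable here, since a non-algebraic family need not have a multisection. In characteristic $p$ this does not matter, as Hochster's Frobenius argument still applies.

The main case is mixed characteristic. We arrange that the rigid generic fibre $f:X \to Y$ is smooth away from the zeros of some $g \in A$. On an affinoid where $g \neq 0$, the map $\mathbf{Z}/p^N \to Rf_*\mathbf{Z}/p^N$ splits after a finite \'etale cover, even though $f$ itself acquires no section. Scholze's primitive comparison theorem turns this into an almost splitting for $\cO^+/p^N$. The idea of controlling coherent cohomology through $p$-torsion \'etale sheaves is taken from the work of Bhatt and Lurie described in \cite[\S 3]{Bha20}. To return from these affinoids to $A$, we use the computation behind the quantitative Hebbarkeitssatz \cite[Theorem 4.2]{Bha18}. We apply it both at the divisor $g=0$ and, with numerator and denominator exchanged, at the boundary of the open space $Y$.

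In equal characteristic $0$, we use the cyclic cover method of Esnault and Viehweg \cite{EV92}. It needs Hodge theory only on the special fibre, and it reduces the problem to that fibre, which is algebraic.

\subsection{Layout}
We collect generalities in \S\ref{sec:Covers} and the perfectoid input in \S\ref{sec:Almost}. Theorem~\ref{thm:Closure} is proven in \S\ref{sec:Closure}, and equal characteristic $0$ is treated in \S\ref{sec:Zero}. Theorems~\ref{thm:Formal} and \ref{thm:Rigid} follow in \S\ref{sec:Main}, and Theorem~\ref{thm:Examples} is proven in \S\ref{sec:Examples}.

\subsection{Notation}
Proper morphisms of formal schemes are adic, and rigid spaces are viewed as adic spaces. We abbreviate $R\Gamma(\fX,\cO_\fX)$ to $R\Gamma(\fX)$. The absolute integral closure of a domain $A$ is $A^+$. For a sequence $x=(x_1,\dots,x_n)$ and $t \geq 1$, we write $\Kos(x^t)$ for the Koszul complex on $x_1^t,\dots,x_n^t$, placed in degrees $[-n,0]$.

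\section{Covers}
\label{sec:Covers}

\begin{notation}
A \emph{formal cover} of an adically complete noetherian ring $A$ is a proper map $\fX \to \Spf(A)$ with $A \to \Gamma(\fX,\cO_\fX)$ injective. \emph{Rigid covers} of an affinoid algebra are defined in the same way. In both cases $R\Gamma$ is computed by a finite \v{C}ech complex and lies in $D^b_{\mathrm{coh}}(A)$, by \cite[3.4.2]{EGA3} and \cite{Kie67}.

A cover is \emph{minimal} if every nonzero coherent ideal on it contains a nonzero element of $A$. Every cover contains a minimal one: divide by a coherent ideal which is maximal among those meeting $A$ in $0$.
\end{notation}

On a minimal cover, the first nonzero Fitting ideal of any coherent sheaf contains some nonzero $g \in A$. Hence the pullback of that sheaf to any space on which $g$ is invertible is locally free of constant rank.

We shall test splittings with the following standard criterion.

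\begin{lemma}
\label{lem:Criterion}
Let $A$ be a complete noetherian local domain, and let $A \to M$ be a map in $D^b(A)$. If $A/J \to H^0(M \otimes^L_A A/J)$ is injective for every open ideal $J$, then $A \to M$ splits. If $A$ is regular with regular parameters $x_1,\dots,x_n$, it suffices that $(x_1 \cdots x_n)^{t-1}$ be nonzero in $H^0(M \otimes \Kos(x^t))$ for every $t \geq 1$.
\end{lemma}
\begin{proof}
The injective hull $\mathbb{E}$ of the residue field is an increasing union of modules $A/J$ by \cite{Hoc77}. In the regular case one can use the modules $A/(x_1^t,\dots,x_n^t)$, whose socles are generated by $(x_1\cdots x_n)^{t-1}$. So $\mathbb{E} \to H^0(M \otimes^L \mathbb{E})$ is injective. Since $A = R\Hom(\mathbb{E},\mathbb{E})$, its Matlis dual is the map $\Hom(M,A) \to A$, which is therefore surjective.
\end{proof}

The next lemma lets us pass to complete local rings.

\begin{lemma}
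\label{lem:BaseChange}
Let $\fX$ be a formal cover of $A$, and let $\fm \subset A$ be a maximal ideal. Let $A'$ be a flat $A$-algebra which is complete noetherian local with maximal ideal $\fm A'$. Then $\fX' = \fX \times_{\Spf(A)} \Spf(A')$ satisfies $R\Gamma(\fX') \simeq R\Gamma(\fX) \otimes_A A'$. In particular, $\fX'$ is a formal cover of $A'$.
\end{lemma}
\begin{proof}
For an affine open $\Spf(R) \subset \fX$, the ring $R \otimes_A A'$ is flat over the noetherian ring $R$. So its classical and derived $\fm$-adic completions agree. Using \v{C}ech complexes, we see that $R\Gamma(\fX')$ is the derived completion of $R\Gamma(\fX) \otimes_A A'$. The latter has finitely generated cohomology, so it is already complete.
\end{proof}

Finally, a formal cover has points over the generic fibre, in the following sense.

\begin{lemma}
\label{lem:Points}
Let $\fX$ be a formal cover of $A$, and let $A \to V$ be a finite map to a domain. Then no nonzero element of $V$ kills $\cO_\fX \otimes_A V$.
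\end{lemma}
\begin{proof}
Such an element would kill the $R \otimes_A V$-modules $\mathrm{Tor}_i^A(R,V)$ for every affine open $\Spf(R) \subset \fX$. This would give $R\Gamma(\fX) \otimes_A^L \mathrm{Frac}(V) = 0$. But $R\Gamma(\fX) \in D^b_{\mathrm{coh}}(A)$ has full support, so this contradicts Nakayama's lemma.
\end{proof}

\section{Two almost injectivity statements}
\label{sec:Almost}

\begin{notation}
Let $C$ be a complete algebraically closed extension of $\mathbf{Q}_p$. In this section, almost mathematics refers to the ideal $(p^{1/p^\infty}) \subset \cO_C$, and $U = \Spa(R,R^+)$ is an affinoid perfectoid space over $C$.
\end{notation}

The first statement replaces the use of a multisection.

\begin{proposition}
\label{prop:Smooth}
Let $f:X \to Y$ be a smooth proper surjective map of rigid spaces over $C$, with $Y$ affinoid, and let $U \to Y$ be a map. Let $F$ be a bounded complex of finite free $\cO^+(Y)$-modules. If $\mu \in H^0(F)$ maps to zero in $H^0(X_\et, F \otimes \cO_X^+)$, then its image in $H^0(F \otimes R^+/p^N)$ is almost zero for every $N \geq 1$.
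\end{proposition}
\begin{proof}
We may assume that $Y$ is connected. Set $\Lambda = \mathbf{Z}/p^N$. We use three facts. The first two are stated for $\mathbf{F}_p$ in the references, and extend to $\Lambda$ by d\'evissage.
\begin{enumerate}[(a)]
\item The complex $Rf_*\Lambda$ is bounded, and its cohomology sheaves are finite locally constant \cite[Theorem 1.1]{Sch13}, \cite[Theorem 10.5.1]{SW20}.
\item The map $Rf_*\Lambda \otimes_\Lambda \cO_Y^+/p^N \to Rf_*(\cO_X^+/p^N)$ is an almost isomorphism \cite[Theorem 1.3]{Sch13}.
\item On a connected affinoid, the cohomology of a finite locally constant $\Lambda$-module is the continuous cohomology of the \'etale fundamental group \cite[Theorem 1.2]{Sch13}.
\end{enumerate}

Let $\mathcal{C}$ be the cone of $\Lambda \to Rf_*\Lambda$. As $f$ is surjective, $\mathcal{C}$ lies in $D^{\geq 0}$. The ring $\Lambda$ is self-injective, so by (a) the dual $\mathcal{C}^\vee = R\mathcal{H}om(\mathcal{C},\Lambda)$ is bounded, with finite locally constant cohomology in degrees $\leq 0$. By (c), the higher cohomology of a finite locally constant $\Lambda$-module vanishes in the colimit over pointed connected finite \'etale covers $Y' \to Y$. Hence $\varinjlim H^1(Y'_\et,\mathcal{C}^\vee) = 0$. The obstruction to splitting $\Lambda \to Rf_*\Lambda$ lies in $H^1(Y_\et,\mathcal{C}^\vee)$, so it dies on some $Y'$.

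Let $f':X' \to Y'$ be the base change of $f$, and let $\mathcal{M} = F \otimes \cO_{Y'}^+/p^N$. Consider the maps
\[ \mathcal{M} \to Rf'_*\Lambda \otimes^L_\Lambda \mathcal{M} \to Rf'_*(F \otimes \cO_{X'}^+/p^N). \]
The first is split injective, and the second is an almost isomorphism by (b). So $\mu$ is almost zero in $H^0(Y'_\et,\mathcal{M})$.

By \cite[Theorem 7.9 and Proposition 7.13]{Sch12}, the space $U' = U \times_Y Y' = \Spa(R',R'^+)$ is affinoid perfectoid, the map $R^+ \to R'^+$ is an almost finite \'etale cover, and $R'^+ \to R\Gamma(U'_\et,\cO^+)$ is an almost isomorphism. Pulling back to $U'$, we find that $\mu$ is almost zero in $H^0(F \otimes R'^+/p^N)$. The claim follows since $R^+ \to R'^+$ is almost faithfully flat.
\end{proof}

The second statement is a variant of \cite[Theorem 4.2]{Bha18}, and rests on the same computation.

\begin{lemma}
\label{lem:Extension}
Let $a,b \in R^+$ be elements with compatible $p$-power roots, one of which is a power of $p$. Write $R^+\langle a/b \rangle$ for the value of $\cO^+$ on the rational subset $\{|a| \leq |b|\} \subset U$. Let $J \subset R^+$ be an ideal containing a power of $p$ and containing $a^\epsilon$, where $\epsilon \in \mathbf{Z}[1/p]_{>0}$. If $\mu \in R^+$ is almost zero in $R^+\langle a/b\rangle/J$, then $b^\epsilon\mu$ is almost zero in $R^+/J$.
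\end{lemma}
\begin{proof}
By \cite[Lemma 6.4]{Sch12} and its proof, the map
\[ M := R^+[u^{1/p^\infty}]/\big(b^\delta u^\delta - a^\delta : \delta = 1,\tfrac{1}{p},\tfrac{1}{p^2},\dots\big) \to R^+\langle a/b \rangle, \qquad u^\delta \mapsto a^\delta/b^\delta, \]
is an almost isomorphism modulo any power of $p$. So it suffices to give an $R^+$-linear map $\rho:M \to R^+/J$ with $\rho(1) = b^\epsilon$. Set
\[ \rho(u^e) = b^{\epsilon-e}a^e \ \text{ for } e \leq \epsilon, \qquad \rho(u^e) = 0 \ \text{ for } e > \epsilon. \]
We must check that $b^\delta\rho(u^{e+\delta}) = a^\delta\rho(u^e)$. This is clear if $e+\delta \leq \epsilon$ or if $e > \epsilon$. In the remaining case, the left side is $0$ and the right side is divisible by $a^\epsilon \in J$.
\end{proof}

\section{Positive residue characteristic}
\label{sec:Closure}

In this section we prove Theorem~\ref{thm:Closure}. We keep the field $C$ from \S\ref{sec:Almost}, and start with a form of generic smoothness.

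\begin{lemma}
\label{lem:Sard}
Let $f:X \to Y$ be a surjective map of rigid spaces over $C$, with $Y$ smooth and of pure dimension. If $\Omega_{X/C}$ and $\Omega_{X/Y}$ are locally free of constant rank, then $f$ is smooth.
\end{lemma}
\begin{proof}
We may assume that $Y$ is nonempty. Since $C$ has characteristic $0$ and $\Omega_{X/C}$ is locally free, $X$ is smooth. The map $f^*\Omega_{Y/C} \to \Omega_{X/C}$ has the same rank at all points, so it suffices to find one point where it is injective.

Choose a closed polydisc which is open in $Y$, with coordinates $T_i$. Let $L$ be the completed residue field of its Gauss point. The fibre of $f$ over this point is a nonempty rigid space over $L$, so it has a point with values in a finite extension $L'/L$. The derivations $\partial/\partial T_i$ extend continuously to $L$, and then to $L'$. Hence the $dT_i$ are linearly independent in $\Omega_{X/C} \otimes L'$.
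\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Closure}]
Suppose first that $A$ has characteristic $p$. The map $A \to R\Gamma(\fX)$ splits over $\mathrm{Frac}(A)$, so some map $R\Gamma(\fX) \to A$ sends $1$ to a nonzero $c \in A$. Using the Frobenius $\phi$ of $\cO_\fX$, we get an $A$-linear map
\[ R\Gamma(\fX) \to \phi^k_*R\Gamma(\fX) \to \phi^k_*A = A^{1/p^k} \]
which sends $1$ to $c^{1/p^k}$. Tensoring with $A/J$ gives $c^{1/p^k}\mu \in JA^{1/p^k}$.

Now let $A$ have mixed characteristic. We may assume that $\fX$ is minimal. Let $W \subset A$ be a Cohen ring, let $C$ be a completed algebraic closure of $W[1/p]$, and let $x_1,\dots,x_n$ generate $\fm$.

\emph{The generic fibre.} Let $f:X \to Y$ be the base change to $C$ of the rigid generic fibre of $\fX \to \Spf(A)$ over $W$, as in \cite[\S 7.1]{dJ95}. Then $f$ is proper, and the $x_i$ embed $Y$ as a closed subspace of the open unit polydisc. Before base change, the classical points of $Y$ come from finite maps $A \to \cO_L$ with $L$ finite over $W[1/p]$. By Lemma~\ref{lem:Points}, all of them lie in the image. The image of a proper map is Zariski closed, so $f$ is surjective.

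The sheaves $\Omega_{X/C}$ and $\Omega_{X/Y}$ are pulled back from the coherent sheaves of continuous differentials of $\fX$ over $W$ and over $A$. By minimality, there is a nonzero $g \in A$ such that both are locally free of constant rank where $g \neq 0$. Replacing $g$ by a multiple, we may also assume that $A[1/g]$ is regular. Then $\{g \neq 0\} \subset Y$ is smooth of pure dimension $\dim(A)-1$, and $f$ is smooth over it by Lemma~\ref{lem:Sard}. In particular, $f$ is smooth over each of the affinoids
\[ Y_\ell = \{ |x_i|^\ell \leq |p| \text{ for all } i, \ \ |p|^\ell \leq |g| \} \subset Y, \qquad \ell \geq 1. \]
We shall show that $c = p^{n+1}g$ works.

\emph{Almost vanishing over $Y_\ell$.} Let $P$ be the $p$-adic completion of $A^+$, viewed as an $\cO_C$-algebra. It is $p$-torsionfree, and Frobenius induces an isomorphism $P/p^{1/p} \simeq P/p$. So $R = P[1/p]$ is a perfectoid $C$-algebra, and $P \to R^\circ$ is an almost isomorphism. Choose compatible $p$-power roots of $g$ and of the $x_i$ in $A^+$. Let $U_\ell \subset \Spa(R,R^\circ)$ be defined by the same inequalities as $Y_\ell$, and put $P_\ell = \cO^+(U_\ell)$. The map $A \to P_\ell$ is continuous, so it induces a map $U_\ell \to Y_\ell$.

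Let $J$ and $\mu$ be as in the theorem, and fix $N$ with $p^N \in J$. Truncating a free resolution of $A/J$ far to the left gives a bounded complex $F$ of finite free $A$-modules in degrees $\leq 0$, with $H^0(F) = A/J$, such that $\mu$ dies in $H^0(R\Gamma(\fX) \otimes F)$. Pulling back along the specialization map $(X_\et,\cO_X^+) \to (\fX,\cO_\fX)$, we see that $\mu$ dies in $H^0(X_\et, F \otimes \cO_X^+)$. Proposition~\ref{prop:Smooth}, applied over $Y_\ell$, now shows that $\mu$ is almost zero in
\[ H^0(F \otimes P_\ell/p^N) = P_\ell/JP_\ell \]
for every $\ell$.

\emph{Return to $A^+$.} Fix $\epsilon = 1/p^k$, and choose $\ell$ so large that $JP$ contains $p^{\ell\epsilon}$ and all the $x_i^{\ell\epsilon}$. The ring $P_\ell$ is obtained from $R^\circ$ by $n+1$ successive localizations of the kind in Lemma~\ref{lem:Extension}, with
\[ (a,b) = (x_1^\ell,p),\ \dots,\ (x_n^\ell,p),\ (p^\ell,g). \]
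Applying that lemma $n+1$ times shows that $(p^ng)^\epsilon\mu$ is almost zero in $R^\circ/JR^\circ$. Thus $(p^{n+1}g)^\epsilon\mu$ vanishes in $P/JP = A^+/JA^+$.
\end{proof}

\begin{remark}
\label{rmk:Splinter}
In characteristic $p$ one can take $c=1$, so the splitting holds for all complete local splinters. To see this, use the Riemann--Hilbert functor of \cite[\S 12]{BL19}. It identifies complexes of \'etale $\mathbf{F}_p$-sheaves on $\Spec(A)$ with complexes of Frobenius modules having algebraic cohomology. The perfection of $A \to R\Gamma(\fX)$ then corresponds to a map $\mathbf{F}_p \to \mathcal{F}$ which is injective on $\mathcal{H}^0$. The module $A^+$ corresponds to $R\eta_*\mathbf{F}_p$, where $\eta$ is the geometric generic point. A retraction of $\mathbf{F}_p \to \mathcal{F}_\eta$ thus gives a factorization $A \to R\Gamma(\fX) \to A^+$. Our proof in mixed characteristic does not give this, because the covers in Proposition~\ref{prop:Smooth} are analytic and depend on $\ell$.
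\end{remark}

\section{Equal characteristic zero}
\label{sec:Zero}

\begin{notation}
Let $k$ be an algebraically closed field of characteristic $0$. Let $A = k[[x_1,\dots,x_n]]$ with $n \geq 1$, equipped with the topology defined by its maximal ideal $\fm$.
\end{notation}

We use the following facts on Du Bois singularities; see \cite[Chapter 6]{Kol13}. The Du Bois property depends only on completed local rings, and it holds for finite quotients of normal crossings schemes. If $Z'$ is a proper $k$-scheme whose reduction $Z$ is Du Bois, then
\begin{equation}
\label{eq:DB}
H^q(Z',\cO_{Z'}) \to H^q(Z,\cO_Z) \quad \text{is surjective for all } q.
\end{equation}
Indeed, one may assume $k = \mathbf{C}$, and then the surjection $H^q(Z(\mathbf{C}),\mathbf{C}) \to H^q(Z,\cO_Z)$ factors through the left side.

The next lemma is the argument of \cite{EV92} for Koll\'ar's injectivity theorem. We write it out to check that it needs no algebraization.

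\begin{lemma}
\label{lem:Injectivity}
Let $\fX$ be regular and proper over $\Spf(A)$. Assume that $\fm\cO_\fX = \cO(-D)$ for a divisor $D$ whose support $E$ has simple normal crossings. Then $H^q(\fX,\cO(jD)) \to H^q(\fX,\cO((j+1)D))$ is injective for all $q$ and all $j \geq 0$.
\end{lemma}
\begin{proof}
Let $e \geq 1$ be divisible by all multiplicities of $D$, and set $D_b = \lfloor \frac{b}{e}D \rfloor$. Then $D_{b-1} = \lceil \frac{b}{e}D \rceil - E$. Fix $M > j+1$, set $N = Me$, and let $\varphi \in k[x_1,\dots,x_n]$ be a general form of degree $M$. Its divisor on $\fX$ is $MD+H$, where $H+E$ has simple normal crossings by Bertini's theorem on the strata of $E$. Define a coherent $\cO_\fX$-algebra and an ideal in it by
\[ \mathcal{A} = \bigoplus_{b=0}^{N-1} \cO(D_b)\,T^b \quad \text{with } T^N = \varphi, \qquad \mathcal{J} = \bigoplus_{b=0}^{N-1} \cO(D_{b-1})\,T^b. \]

At a closed point of $\fX$, choose formal coordinates $z_1,\dots,z_r$ such that $E$ is given by $z_1\cdots z_s = 0$ and $\varphi$ is a monomial. Let $S = k[[z_1^{1/N},\dots,z_r^{1/N}]][\tau]/(\tau^N-1)$. Let $(\mathbf{Z}/N)^r$ act on the $z_i^{1/N}$ by roots of unity, and on $\tau$ in such a way that $T = \tau\varphi^{1/N}$ is invariant. Comparing orders of vanishing identifies the completions of $\mathcal{A}$ and $\mathcal{J}$ with the invariants of $S$ and of $(z_1\cdots z_s)^{1/N}S$. It follows that $\mathcal{J}$ is an ideal of definition of $\mathcal{A}$, and that the proper $k$-scheme $\Spec(\mathcal{A}/\mathcal{J})$ is Du Bois.

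By \eqref{eq:DB}, the map $H^q(\fX,\mathcal{A}/\mathcal{J}^m) \to H^q(\fX,\mathcal{A}/\mathcal{J})$ is surjective for all $m \geq 1$. These spaces are finite dimensional, so in the limit $H^q(\fX,\mathcal{A}) \to H^q(\fX,\mathcal{A}/\mathcal{J})$ is surjective. As this holds for all $q$, the maps $H^q(\fX,\mathcal{J}) \to H^q(\fX,\mathcal{A})$ are injective. Thus $H^q(\fX,\cO(D_{b-1})) \to H^q(\fX,\cO(D_b))$ is injective for $0 \leq b < N$. Now compose these maps for $je < b \leq (j+1)e$.
\end{proof}

\begin{proposition}
\label{prop:Zero}
The map $A \to R\Gamma(\fX)$ splits for every formal cover $\fX$ of $A$.
\end{proposition}
\begin{proof}
We may assume that $\fX$ is minimal. The rings of affine opens of $\fX$ are excellent, so the nilradical of $\cO_\fX$ is a coherent ideal. The $\fm$-power torsion is also a coherent ideal. Neither contains a nonzero element of $A$, so both vanish. Hence the union of $V(\fm)$ and the singular locus is nowhere dense in the spectrum of each of these rings. By \cite[Theorems 1.1.11 and 1.1.13]{Tem18}, a sequence of blowups centred over this union makes $\fX$ regular and $\fm\cO_\fX$ monomial. The result is still a cover. So we may assume that $\fX$, $D$ and $E$ are as in Lemma~\ref{lem:Injectivity}.

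The $x_i$ generate $\cO(-D)$, so they define a map $h:\fX \to \mathbf{P}^{n-1}_k$ with $h^*\cO(1) = \cO(-D)$. We claim that $h|_E$ is surjective. Given a nonzero $(c_1,\dots,c_n) \in k^n$, consider the map $A \to k[[z]]$ with $x_i \mapsto c_iz$. By Lemma~\ref{lem:Points}, the quotient of $\cO_\fX \otimes_A k[[z]]$ by its $z$-power torsion defines a nonempty closed formal subscheme of $\fX$. On it, $h$ is constant with value $[c_1:\dots:c_n]$. This proves the claim.

As $E$ is a proper $k$-scheme, the map $\cO_{\mathbf{P}^{n-1}} \to Rh_*\cO_E$ splits by the algebraic theorem of Kov\'acs, in the form \cite[Theorem 2.12]{Bha12}. In particular,
\begin{equation}
\label{eq:Fibre}
H^{n-1}(\mathbf{P}^{n-1},\cO(-n)) \to H^{n-1}(E,\cO(nD)|_E) \quad \text{is injective.}
\end{equation}

Suppose that $A \to R\Gamma(\fX)$ does not split. By Lemma~\ref{lem:Criterion}, some $\mu = (x_1\cdots x_n)^{t-1}$ dies in $H^0(\fX,G)$, where $G = \cO_\fX \otimes \Kos(x^t)$. For $j \in \mathbf{Z}$, let
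\[ G_j = \big[\, \cO(jD) \to \cO((j-t)D)^n \to \dots \to \cO((j-nt)D) \,\big], \]
in degrees $[-n,0]$, be the pullback of the twisted Koszul complex of $x_1^t,\dots,x_n^t$ on $\mathbf{P}^{n-1}$. It is exact, and we have inclusions $G \subset G_{nt} \supset G_n$. Let $G'$ and $G'_j$ be the subcomplexes obtained by deleting the term of degree $-n$. The boundary maps give an exact sequence and isomorphisms
\[ H^{n-1}(\fX,\cO) \xrightarrow{\partial} H^0(\fX,G') \to H^0(\fX,G), \qquad \partial: H^{n-1}(\fX,\cO(jD)) \xrightarrow{\sim} H^0(\fX,G'_j). \]

By assumption, $\mu = \partial\eta$ in $H^0(\fX,G')$ for some $\eta \in H^{n-1}(\fX,\cO)$. On the other hand, $\mu$ is a section of the degree $0$ term of $G_n$. So $\mu = \partial\kappa$ in $H^0(\fX,G'_n)$, where $\kappa \in H^{n-1}(\fX,\cO(nD))$ is, up to sign, the pullback of the generator $\frac{1}{x_1\cdots x_n}$ of $H^{n-1}(\mathbf{P}^{n-1},\cO(-n))$. Comparing in $H^0(\fX,G'_{nt})$ shows that $\eta$ and $\kappa$ have the same image in $H^{n-1}(\fX,\cO(ntD))$. By Lemma~\ref{lem:Injectivity}, the class $\kappa$ is then the image of $\eta$. But $\cO \to \cO(nD)|_E$ is zero, so $\kappa|_E = 0$. This contradicts \eqref{eq:Fibre}.
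\end{proof}

\section{The formal and rigid direct summand theorems}
\label{sec:Main}

\begin{proof}[Proof of Theorem~\ref{thm:Formal}]
Let $Q \in D^b_{\mathrm{coh}}(A)$ be the cone of $A \to R\Gamma(\fX)$. The obstruction to splitting lies in $\Hom(Q,A[1])$, whose formation commutes with flat base change. By Lemma~\ref{lem:BaseChange}, we may thus assume that $(A,\fm)$ is complete local with algebraically closed residue field, and that $I = \fm$. The case of a field is trivial. In residue characteristic $0$, we apply Proposition~\ref{prop:Zero}.

In residue characteristic $p$, the $p$-adic completion $P$ of $A^+$ is a big Cohen--Macaulay algebra by \cite{HH92} and \cite[Corollary 5.17]{Bha20}. As $A$ is regular, $P$ is faithfully flat over $A$. Let $c$, $J$ and $\mu$ be as in Theorem~\ref{thm:Closure}. Flatness gives $c^{1/p^k} \in (J:\mu)P$, and therefore
\[ c \in (J:\mu)^{p^k}P \cap A = (J:\mu)^{p^k} \quad \text{for all } k. \]
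Since $c \neq 0$, Krull's intersection theorem forces $(J:\mu) = A$, so $\mu \in J$. Lemma~\ref{lem:Criterion} now gives the splitting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Rigid}]
We may assume that $A$ is a domain. As above, it suffices to find a splitting over the completion of $A$ at each maximal ideal $\fm$.

Suppose that $K$ has characteristic $p$. Let $J$ be $\fm$-primary, and let $\mu$ die in $H^0(R\Gamma(X) \otimes^L A/J)$. The first paragraph of the proof of Theorem~\ref{thm:Closure} applies to $X$, and gives a nonzero $c \in A$ with $c^{1/p^k}\mu \in JA^{1/p^k}$ for all $k$. As $A^{1/p^k}$ is faithfully flat over $A$, we conclude as in the preceding proof.

Now let $K$ have characteristic $0$. After a finite extension of $K$, the point $\fm$ is the centre of a closed polydisc in $\Sp(A)$. So we may assume that $A = K\langle y_1,\dots,y_n \rangle$ and $\fm = (y_1,\dots,y_n)$. If $K$ is discretely valued, then $X$ has a proper formal model over $\cO_K\langle y \rangle$ by \cite{Lut90}. This model is a formal cover, so we can apply Theorem~\ref{thm:Formal} and invert a uniformizer.

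It remains to treat an arbitrary extension $K$ of $\mathbf{Q}_p$. Extending scalars, we may assume that $K = C$ is algebraically closed, and then that $X$ is minimal. Put $A_0 = \cO_C\langle y \rangle$. By Lemma~\ref{lem:Sard}, there is a nonzero $g \in A_0$ such that $X \to \Sp(A)$ is smooth where $g \neq 0$. Andr\'e's flatness lemma \cite[Theorem 2.3]{Bha18}, applied to $\cO_C\langle y^{1/p^\infty} \rangle$, gives an integral perfectoid $A_0$-algebra $P$ which contains compatible $p$-power roots of $g$ and is almost faithfully flat modulo each power of $p$.

Suppose that there is no splitting. By Lemma~\ref{lem:Criterion}, some $(y_1\cdots y_n)^{t-1}$ dies in $H^0(X,\cO_X \otimes \Kos(y^t))$. As $X$ is quasi-compact and separated, some multiple $\mu = p^m(y_1\cdots y_n)^{t-1}$ dies in $H^0(X_\et,\cO_X^+ \otimes \Kos(y^t))$. Let $J = (y_1^t,\dots,y_n^t,p^{m+1}) \subset A_0$, so that $(J:\mu) = (y_1,\dots,y_n,p)$. Apply Proposition~\ref{prop:Smooth} over $\{|p|^\ell \leq |g|\}$, and then Lemma~\ref{lem:Extension} with $(a,b) = (p^\ell,g)$ and $\ell \gg 0$. This shows that $g^{1/p^k}\mu$ is almost zero in $P/JP$ for each $k$.

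Almost flatness now gives $(pg)^{1/p^k} \in (y_1,\dots,y_n,p)P$. Taking $p^k$-th powers and using almost faithful flatness, we get $p^2g \in (y_1,\dots,y_n,p)^{p^k}A_0$ for all $k$. So $g$ vanishes on the polydisc $\{|y_i| \leq |p|\}$, which is absurd.
\end{proof}

\section{Two counterexamples}
\label{sec:Examples}

The first example starts from the equation that Roberts \cite{Rob94} used to show that solid closure is nontrivial in regular rings of characteristic $0$. We divide its space of solutions by a lattice of Koszul relations. The resulting family of tori is of the type introduced by Blanchard; see \cite[\S 7]{Cat04}.

\begin{proof}[Proof of Theorem~\ref{thm:Examples} (1)]
For $x \in \mathbf{C}^3$, put $v(x) = (x_1^3,x_2^3,x_3^3)$ and $\mu(x) = (x_1x_2x_3)^2$. Dot and cross products are taken to be complex bilinear. Let
\[ \widetilde{V} = \{ (x,u,r) \in (\mathbf{C}^3 \setminus 0) \times \mathbf{C}^3 \times \mathbf{C} \ : \ v(x) \cdot u = \mu(x) \}. \]
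Let $V$ be its quotient by $\mathbf{C}^\times$, acting with weights $1,3,3$ on $x,u,r$. Then $V \to \mathbf{P}^2$ is a bundle of affine spaces of dimension $3$. The group $\Lambda = \mathbf{Z}[i]^3$ acts holomorphically on $V$ by the fibrewise translations
\[ \lambda:(x,u,r) \mapsto (x,\ u+\lambda \times v(x),\ r+\bar{\lambda} \cdot v(x)). \]
For $v \neq 0$, the $\mathbf{R}$-linear map $\lambda \mapsto (\lambda \times v, \bar\lambda \cdot v)$ is injective on $\mathbf{C}^3$. Indeed, if $\lambda \times v = 0$, then $\lambda = av$ for some $a \in \mathbf{C}$, and $\bar\lambda \cdot v = \bar{a}|v|^2$. So $\Lambda$ acts on each fibre through a cocompact lattice, and $V/\Lambda$ is a compact complex manifold fibred in tori over $\mathbf{P}^2$.

Let $\widetilde{X} = V \times_{\mathbf{P}^2} \mathrm{Bl}_0\mathbf{C}^3$ and $X = \widetilde{X}/\Lambda$. The projection $f:X \to \mathbf{C}^3$ is proper and surjective. The space $\widetilde{X}$ is a line bundle over $V$, and the complement of its zero section is $\widetilde{V}$. As $u$ is homogeneous of positive weight, it extends holomorphically to $\widetilde{X}$. It satisfies
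\[ v \cdot u = \mu, \qquad \lambda^*u - u = \lambda \times v. \]
The last two differentials of $\Kos(x^3)$ are the cross product and the dot product with $v$. Consider the total complex of group cochains $C^\bullet(\Lambda, \cO(\widetilde{X}) \otimes \Kos(x^3))$. View $u$ as a $0$-cochain in Koszul degree $-1$, and $\lambda \mapsto \lambda$ as a $1$-cocycle in Koszul degree $-2$. With a suitable sign, their sum has coboundary $\mu$. Hence $\mu$ dies in $H^0(X,\cO_X \otimes \Kos(x^3))$. A splitting at the origin would then give $\mu \in (x_1^3,x_2^3,x_3^3)\cO_{\mathbf{C}^3,0}$, which is false.
\end{proof}

The second example uses a nonarchimedean analogue of the Iwasawa manifold.

\begin{proof}[Proof of Theorem~\ref{thm:Examples} (2)]
Let $K$ be the ground field. Fix $q \in K$ with $0<|q|<1$, and set $\mathcal{E} = \mathbf{G}_m/q^{\mathbf{Z}}$ and $B = \mathcal{E} \times \mathcal{E}$. The automorphisms
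\[ (z_1,z_2,w) \mapsto (qz_1,z_2,w), \qquad (z_1,z_2,w) \mapsto (z_1,qz_2,z_1w) \]
of $\mathbf{G}_m^3$ generate a Heisenberg group $\Gamma$, whose centre is generated by $w \mapsto qw$. The quotient $Z = \mathbf{G}_m^3/\Gamma$ is an $\mathcal{E}$-torsor over $B$. The class of the covering $\mathbf{G}_m \to \mathcal{E}$ spans $H^1(\mathcal{E},\cO)$. So, by the K\"unneth formula, a generator of $H^2(\mathbf{Z}^2,\mathbf{Z})$ maps to a nonzero class $\eta \in H^2(B,\cO)$. That generator classifies the central extension $\Gamma$, so it dies in $H^2(\Gamma,\mathbf{Z})$. Hence $\eta$ dies in $H^2(Z,\cO)$.

Let $\sigma_1,\sigma_2$ be the inversions on the two factors of $B$, and let $G$ be the group they generate. Let $\chi$ be the character of $G$ with $\chi(\sigma_1) = \chi(\sigma_2) = -1$. Let $L$ be the pullback of $\cO(1,1)$ from $B/G = \mathbf{P}^1 \times \mathbf{P}^1$, with its natural $G$-action twisted by $\chi$. Put
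\[ T = \Spec_B\Big(\bigoplus_{m \geq 0} L^m\Big), \qquad S = \Spec\big(\Gamma(T,\cO)^G\big). \]
The map $T/G \to S$ is proper and birational, and $T/G$ has quotient singularities. For $i>0$ we have $H^i(T/G,\cO) = H^i(B,\cO)^G = 0$. So $S$ has rational singularities.

Let $T^\circ \subset T$ be the complement of the zero section, so that $U = T^\circ/G$ is open in $S$. Neither $\sigma_i$ has a fixed point on $T^\circ$, because $\sigma_i$ acts by $-1$ on the fibres over its fixed points in $B$. Thus $\chi$ is trivial on all stabilizers. So the $\chi$-isotypic part of the direct image of $\cO_{T^\circ}$ is a line bundle $\mathcal{N}$ on $U$, whose pullback to $T^\circ$ is canonically trivial.

We now pass to analytifications. The class $\eta$ stays nonzero in $H^2(T^\circ,\cO)$, as one sees by taking constant terms of Laurent series along the fibres. It is $\chi$-isotypic, so it defines a nonzero class in $H^2(U,\mathcal{N})$. Let $f:X = Z \times_B T \to S$ be the projection, which is proper and surjective. Our class dies in $H^2(f^{-1}(U),f^*\mathcal{N}) = H^2(f^{-1}(U),\cO)$. So $\cO_S \to Rf_*\cO_X$ does not split. As $S$ is Stein, the obstruction is a nonzero global section of a coherent $\mathcal{E}xt$ sheaf. It therefore remains nonzero on some affinoid open $\Sp(A) \subset S$.
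\end{proof}

\end{document}
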